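# A short proof that random cubic planar graphs converge to the Brownian sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albenque, Fusy and Lehéricy proved that uniform connected cubic planar graphs and multigraphs converge to the Brownian sphere, and Stufler independently treated graphs. We give a short proof of both statements. As in those works, the graph is replaced by the dual of a simple triangulation with random edge lengths. The hard step, comparing this dual metric with the graph distance of the triangulation, is reduced to two injections and one subadditive limit. The argument allows the lengths to be dependent, so no separate step is needed to make them independent.

## 1. Introduction

Since the work of Le Gall [13] and Miermont [16], many families of random planar maps have been shown to converge to the Brownian sphere. Planar graphs come without an embedding, and their distances are less accessible. This article gives a new proof of the following result.

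**Theorem 1** ([3], and [20] for graphs). *Let $G_n$ be a uniform connected cubic planar graph with $2n$ labeled vertices, or a uniform connected cubic planar multigraph with $2n$ vertices and labeled half-edges. Let $d_{G_n}$ be its graph distance and $\mu_{G_n}$ the uniform measure on its vertices. In each model there is a constant $\mathrm c\in(0,\infty)$ such that*
$$\Big(V(G_n),\ \frac{d_{G_n}}{\mathrm c\,n^{1/4}},\ \mu_{G_n}\Big)\longrightarrow \mathrm m_\infty$$
*in distribution for the Gromov–Hausdorff–Prokhorov (GHP) topology, where $\mathrm m_\infty$ is the Brownian sphere.*

Both earlier proofs rest on an extension to simple triangulations of the first-passage percolation theorem of Curien and Le Gall [8]. In [3] this goes through quasi-simple triangulations, and Stufler devotes the separate paper [19] to it. Both re-run the long argument of [8], and both then need a further argument because the edge lengths are dependent. Stufler's recent transfer method [21] avoids such comparisons for some models, but it needs a source model with the same core whose limit is already known.

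We use no result from [3, 8, 19, 20]. Besides classical facts, our inputs are the enumeration of simple triangulations and of cubic planar graphs, the scaling limit of simple triangulations, and the topology of $\mathrm m_\infty$. They are stated in Sections 2 and 3.1.

### Strategy of the proof and organization of the paper

**The 3-connected core.** We keep the reduction of [3, 20]: $G_n$ is the dual of a uniform simple triangulation whose edges are replaced by small networks. The giant core was found in [18, 3], together with an Airy law for its size. We need less, and Section 3 obtains it by first moments.

**Modified distances.** Let $T_n$ be a uniform rooted simple triangulation with $n+2$ vertices, with graph distance $d$. Given weights $w_e\ge1$ on its edges, the *cost* of a dual path is the total weight of the edges it crosses. Let $d^w(f,f')$ be the least cost of a dual path between faces $f$ and $f'$. The weights are *$(\nu,\Lambda)$-dominated* if, conditionally on $T_n$, for every set $A$ of edges,
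$$\mathrm{Law}\big((w_e)_{e\in A}\big)\le \frac{\Lambda n}{1+|A^c|}\,\nu^{\otimes A}.\tag{1}$$
Independent weights with law $\nu$ satisfy this with $\Lambda=4$.

**Theorem 2.** *Let $\nu$ be a law on $[1,\infty)$ with an exponential moment. There is $c=c_\nu\in[1,\infty)$ such that, for each $\Lambda$ and uniformly over $(\nu,\Lambda)$-dominated weights,*
$$n^{-1/4}\max\big|d^w(f,f')-c\,d(v,v')\big|\longrightarrow0\quad\text{in probability.}$$
*The maximum is over faces $f,f'$ and vertices $v\in f$, $v'\in f'$.*

For independent weights this is proved in [3, 19]. We use Krikun's skeleton decomposition [12]. From [8] we take the ideas of defining $c$ in a half-plane, crossing thin annuli, and using coalescence of geodesics. Three points make the proof short.

- An injection that opens edges into triangles bounds the weight around all self-avoiding paths at once (Section 4).
- We only bound the *expected number* of bad distance levels, and for this the skeleton only has to be an injection (Section 5). No exact law of the hulls, quasi-simple model or infinite triangulation of the plane is needed.
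- The absence of cut points in $\mathrm m_\infty$ replaces the lateral distance estimates of [8] (Section 6).

Hypothesis (1) only costs a constant factor in the count of bad levels. This removes the coupling and truncation of [3, Section 7].

**From the core to the graph.** Section 7 bounds the attached networks through their decomposition tree, as in [7, 3], with a branching argument in place of singularity analysis. It then projects the mass onto the core, as in [2].

## 2. Preliminaries

The letters $C$ and $a$ denote positive constants that may change from line to line.

### 2.1 Simple triangulations

Put $\gamma=256/27$ and $\beta=9/64$. Let $t_{m,p}$ count rooted simple triangulations of the $p$-gon with $m$ inner vertices. Brown [6] (see also [4]) proved that, for $p\ge3$,
$$t_{m,p}=(p-2)\binom{2p-2}{p-1}\frac{(4m+2p-5)!}{m!\,(3m+2p-3)!},\qquad Z(p):=\sum_m t_{m,p}\gamma^{-m}=\frac{2\,(2p-4)!}{(p-2)!\,p!}\Big(\frac{16}9\Big)^{p-2}.\tag{2}$$
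A single edge counts as the only triangulation of the 2-gon, so that $Z(2)=1$.

With $j=4m+2p-3$, the fraction in $t_{m,p}$ equals $\gamma^m(4/3)^{2p-3}\,\mathbb P(\mathrm{Bin}(j,1/4)=m)/(j(j-1))$. The Gaussian bound for binomial probabilities gives
$$t_{m,p}\le C\,p^{1/2}\beta^{-p}\gamma^m(m+p)^{-5/2}e^{-ap^2/(m+p)}.\tag{3}$$

For $n\ge2$, the triangulation $T_n$ has $3n$ edges and takes $t_n=t_{n-1,3}\asymp\gamma^nn^{-5/2}$ values. Duals of simple triangulations are exactly the 3-connected cubic maps. By Whitney's theorem, the embedding of a 3-connected planar graph is unique up to reflection.

### 2.2 The GHP topology and the Brownian sphere

We refer to [15, Section 6] for the GHP distance and use the following standard criterion. Let $\phi:X\to Y$ be a map between finite measured metric spaces, with distortion at most $\varepsilon$ and $\varepsilon$-dense image. If $\mu_X(\phi^{-1}U)\le\mu_Y(U^\varepsilon)+\varepsilon$ for all $U\subset Y$, where $U^\varepsilon$ is the $\varepsilon$-neighborhood of $U$, then the GHP distance is $O(\varepsilon)$.

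Addario-Berry and Albenque [1] proved that, with $\mu_{T_n}$ uniform on the vertices,
$$\big(V(T_n),\,(3/(4n))^{1/4}d,\,\mu_{T_n}\big)\longrightarrow\mathrm m_\infty\tag{4}$$
in distribution for the GHP topology. Almost surely, $\mathrm m_\infty$ is homeomorphic to the 2-sphere [14], and its measure has full support by construction.

**Lemma 3.** *For every $\varepsilon>0$ there are $\eta,\lambda>0$ such that, for large $n$, the following hold with probability at least $1-\varepsilon$.*

1. *Every open ball of radius $\varepsilon n^{1/4}$ in $T_n$ has at least $\eta n$ vertices.*
2. *If each side of a cycle contains a vertex at distance at least $\varepsilon n^{1/4}$ from the cycle, then the cycle has $d$-diameter at least $\lambda n^{1/4}$.*

*Proof.* Realize (4) almost surely inside a common compact space. It suffices to show that the least normalized volume in 1, and the least normalized diameter in 2, have positive lower limits. The first claim follows from full support.

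Suppose the second fails. Along a subsequence the cycles converge to a point $z$. Their two sides converge to closed sets $A,B$ that cover $\mathrm m_\infty$, each containing a point other than $z$. Every path between the two sides meets the cycle, so $A\cap B=\{z\}$. Then $z$ disconnects $\mathrm m_\infty$, a contradiction. ∎

When property 1 holds, a maximal $2\varepsilon n^{1/4}$-separated set shows that $T_n$ is covered by at most $2/\eta$ balls of radius $2\varepsilon n^{1/4}$.

## 3. The 3-connected core

### 3.1 Networks and their decomposition

A *network* $N$ is a connected multigraph with two ordered *poles* of degree 1 and $2|N|$ other vertices of degree 3, which stays planar when the poles are joined. Its *size* is $|N|$, and $\delta(N)$ is the distance between its poles. The *trivial* network is a single edge. The *closure* $\overline N$ of a non-trivial network is obtained by deleting the poles and joining their neighbors. To *substitute* $N$ for an edge, delete the edge and identify its ends with the poles.

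In the first model of Theorem 1, all graphs and networks are required to be simple. In both models we weight an isomorphism class by $1/|\mathrm{Aut}|$, where automorphisms act on half-edges and fix the poles. The law of $G_n$ is proportional to these weights. Let $g_n$ be the total weight of connected cubic planar graphs with $2n$ vertices. Let $d_n$ be that of networks of size $n$, and put $D(z)=\sum_{n\ge0}d_nz^n$.

We use two known facts, from [5, 17] for graphs and [11, 9] for multigraphs. These papers describe a network by its edge-rooted closure.

**Decomposition.** A non-trivial network has exactly one of four types, and decomposes uniquely, up to the evident symmetries, as follows.

- **L.** The poles have a common neighbor, joined by a bridge to a vertex $v$. Either $v$ carries a loop for which a network is substituted, or $v$ is formed from two networks of type L by merging the common neighbors of their poles and deleting those poles.
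- **S.** Two non-trivial networks are put in series, the first not of type S.
- **P.** The poles are attached to the ends of a double edge, and networks are substituted for its two edges.
- **H.** The root edge of a 3-connected cubic planar graph is cut to create the poles, and networks are substituted for its other edges.

In the simple model, the two networks in P are not both trivial, and the network substituted for a loop is neither trivial nor of type L. There are no other restrictions.

**Enumeration.** In each model there is $\rho>0$ such that
$$d_n\sim \mathrm{const}\cdot\rho^{-n}n^{-5/2},\qquad g_n\asymp\rho^{-n}n^{-7/2},\qquad \rho D(\rho)^3=1/\gamma.\tag{5}$$

From now on $N$ is a *Boltzmann network*, drawn with probability $\rho^{|N|}/(|\mathrm{Aut}\,N|\,D(\rho))$. Thus $\mathbb P(|N|=j)\sim\mathrm{const}\cdot j^{-5/2}$. Define $\alpha$ by $1/\alpha=1+3\,\mathbb E|N|$.

Iterating the decomposition gives a tree whose nodes $v$ are non-trivial networks $N_v$. The restrictions only involve the types of the children, so this is a Galton–Watson tree with four types. At most $|N|$ nodes contribute vertices of their own, and every other node has two children. Hence the tree has at most $2|N|$ nodes.

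In particular, the expected number $u_i$ of nodes starting from type $i$ is finite. The mean matrix $Q$ satisfies $Qu=u-\mathbf 1\le(1-1/\max_i u_i)\,u$. So the tree is subcritical, and its height has an exponential tail.

We also use the stable local limit theorem [10, Theorem 4.2.1]. If $\Sigma_j$ is a sum of $j$ independent copies of $|N|$, then
$$\sup_i\big|j^{2/3}\,\mathbb P(\Sigma_j=i)-\psi\big((i-j\,\mathbb E|N|)/j^{2/3}\big)\big|\longrightarrow0,\tag{6}$$
where $\psi$ is a bounded, continuous and positive $3/2$-stable density.

### 3.2 Existence and law of the core

Put $M=\lfloor n^{7/10}\rfloor$. A *core of size $q$* of $G_n$ is a 3-connected cubic planar graph with $2q$ vertices from which $G_n$ arises by substituting networks of size at most $M$ for the edges.

There is at most one core of size greater than $M$. Indeed, the vertices of a core are not separated by any 2-edge cut. They therefore lie either among the vertices of any other core, or inside one of its networks, and the second case is excluded by size.

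Let $G^{(q)}$ be the dual of $T_q$ with independent Boltzmann networks $N_e$ substituted for its edges. Its size is $S_q=q+\sum_e|N_e|$. Let $\mathcal E_q$ be the event that $S_q=n$ and all $|N_e|\le M$.

**Proposition 4.** *For $\varepsilon>0$ there is $R$ such that, for large $n$, with probability at least $1-\varepsilon$ the graph $G_n$ has a core of size $q$ with $|q-\alpha n|\le Rn^{2/3}$. Given such a $q$, it is distributed as $G^{(q)}$ conditioned on $\mathcal E_q$.*

*Proof.* **Existence.** At least $n$ edges of $G_n$ are not bridges, and cutting one gives a network. Since $d_n\le Cng_n$, the law of $G_n$ is at most $C$ times the law of $\overline N$ given $|N|=n$. So we may work with the latter.

Let $b_i(j)$ be the expected number of nodes $v$ of type $i$ with $|N|-|N_v|=j$. By the branching property, the expected number of these with $|N_v|=k$ is $b_i(j)\,\mathbb P(|N|=k\mid\text{type }i)$. It is also at most $2(j+k)\,\mathbb P(|N|=j+k)$. Fixing one possible value of $k$ gives $b_i(j)\le Cj^{-3/2}$. Given $|N|=n$, the probability that some node has $M<|N_v|<n-M$ is therefore at most
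$$Cn^{5/2}\sum_{M<k<n-M}(n-k)^{-3/2}k^{-5/2}\le C\big(nM^{-3/2}+M^{-1/2}\big)\longrightarrow0.$$

If there is no such node, take a deepest node $v$ with $|N_v|\ge n-M$. Its children have size at most $M$. It must have type H, since otherwise $|N_v|\le 2M+1$.

By induction from the root, the two edges at the poles of a node lie on a common cycle of $\overline N$, unless its parent is the merger of two L-networks. So the rest of $\overline N$ is a network of size at most $M$, substituted for the root edge of the 3-connected graph at $v$. That graph is a core.

**Law.** Rooted 3-connected cubic planar graphs with $2q$ vertices have total weight $t_q/2$, and a core has $6q$ oriented edges. By (5), for any set $B$ of graphs,
$$\mathbb E\big[\mathbf 1_{G_n\in B}\,\#\{\text{cores of size }q\}\big]=\frac{t_q\gamma^{-q}\rho^{-n}}{12\,q\,g_n}\ \mathbb P\big(G^{(q)}\in B,\ \mathcal E_q\big).\tag{7}$$
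With uniqueness, this gives the conditional law. The prefactor is at most $C(n/q)^{7/2}$.

**Size.** For $q\le\alpha n/4$, the inequality $e^x\le1+2x$ on $[0,1]$ gives
$$\mathbb P(\mathcal E_q)\le e^{-(n-q)/M}\big(1+2\,\mathbb E|N|/M\big)^{3q}\le e^{-n/(2M)},$$
so these sizes contribute $o(1)$ to (7).

For larger $q$ the prefactor is bounded. View $(S_q)$ as a strictly increasing random walk with mean step $1/\alpha$, and put $q_\pm=\lfloor\alpha n\pm Rn^{2/3}\rfloor$. The events $\{S_q=n\}$ are disjoint, so
$$\sum_{|q-\alpha n|>Rn^{2/3}}\mathbb P(S_q=n)\le\mathbb P(S_{q_-}\ge n)+\mathbb P(S_{q_+}\le n).$$
By (6), this is small for large $R$. ∎

**Lemma 5.** *For every $R$ there is $\Lambda$ with the following property. Let $n$ be large and $|q-\alpha n|\le Rn^{2/3}$. Conditionally on $\mathcal E_q$, the triangulation $T_q$ is uniform. Given also $T_q$, for every edge set $A$, the law of $(N_e)_{e\in A}$ is at most $\Lambda q/(1+|A^c|)$ times the product Boltzmann law.*

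*Proof.* The event $\mathcal E_q$ is independent of $T_q$. By (6), $\mathbb P(S_q=n)\ge aq^{-2/3}$, while the sum of the sizes over $A^c$ takes any given value with probability at most $C(1+|A^c|)^{-2/3}$. Conditioning on $S_q=n$ thus gives a density at most $C(q/(1+|A^c|))^{2/3}\le Cq/(1+|A^c|)$.

Applied to single edges, this shows that $\mathbb P(\max|N_e|>M\mid S_q=n)\le CqM^{-3/2}\to0$. The remaining conditioning therefore costs a factor at most 2. ∎

## 4. A first bound on dual distances

In a simple triangulation of a polygon, let $uv$ be an inner edge with $u$ on the boundary. To *open* it at $u$, split $u$ into two boundary vertices $u',u''$, each keeping the edges on one side of $uv$. Join both to $v$, and join them to each other by a new boundary edge. The result is simple, has the same inner vertices, and has perimeter larger by one. Collapsing the new triangle $u'u''v$ undoes the operation.

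For a self-avoiding path $\pi$ in $T_n$, let $|\pi|$ be its length and $A(\pi)$ the set of edges with at least one end on $\pi$.

**Lemma 6.** *For $k\ge2$, summing over self-avoiding paths of length $k$ that start with the root edge,*
$$\mathbb E\sum_\pi(33/32)^{|A(\pi)|}\le C^k.$$
*In particular, the root degree of $T_n$ has an exponential moment bounded uniformly in $n$.*

*Proof.* Take a triangulation, such a path $\pi$, and $j$ edges of $A(\pi)$ not on $\pi$. Slit the sphere along $\pi$. This gives a simple triangulation of the $2k$-gon with $n+1-k$ inner vertices, which we root at the left copy of the root edge.

Now open each chosen edge at one boundary end. The resulting triangulation, with its $j$ new boundary edges marked, determines the initial data. By (3) and $\beta^{-1}<8$,
$$\mathbb E\sum_\pi\binom{|A(\pi)|-k}{j}\le\frac{2^{2k+j}\,t_{n+1-k,\,2k+j}}{t_n}\le C\,16^{2k+j}.$$
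Multiply by $32^{-j}$ and sum over $j$. The last assertion follows from the case $k=2$. ∎

**Corollary 7.** *Let the weights be as in Theorem 2. There is $C_0\ge1$, depending only on $\nu$, such that for $t\ge1$, with probability at least $1-C\Lambda n^2e^{-t}$, every self-avoiding path satisfies*
$$\sum_{e\in A(\pi)}w_e\le C_0(|\pi|+t).\tag{8}$$
*On this event, $d^w(f,f')\le C_0(d(v,v')+t)$ whenever $v\in f$ and $v'\in f'$.*

*Proof.* Choose $b>0$ with $\int e^{bx}\nu(dx)\le33/32$. By (1), Lemma 6 and invariance under re-rooting, the sum of $\exp(b\sum_{A(\pi)}w_e)$ over all self-avoiding paths of length $k\ge2$ has expectation at most $6\Lambda n^2C^k$. Apply Markov's inequality and sum over $k$. Shorter paths are contained in paths of length 2.

For the last claim, the faces meeting a geodesic $\pi$ from $v$ to $v'$ are connected in the dual across edges of $A(\pi)$. ∎

## 5. Skeleton decomposition of simple triangulations

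### 5.1 Cells and forests

A *cell* of *width* $k\ge0$ consists of a triangle $uu'v_0$ and a simple triangulation of the polygon $u'v_0v_1\cdots v_k$, called its *slot*, glued along $u'v_0$. For $k=0$ the slot is just that edge. The cell has *top edge* $uu'$, *bottom edges* $v_0v_1,\dots,v_{k-1}v_k$, *left side* $uv_0$ and *right side* $u'v_k$. We call $uu'v_0$ the triangle *below* $uu'$.

A *forest* is a sequence of finite plane trees in which each node with $k$ children carries a cell of width $k$. Gluing the cells of one generation side by side gives a *layer*. Layers are stacked by identifying the bottom edges of a cell with the top edges of its children. In a *weighted* forest, each cell carries weights on its edges other than its top edge and right side.

Give a cell of width $k$ whose slot has $i$ inner vertices the probability $\gamma^{-1-i}\beta^{k-1}$, and give it independent weights of law $\nu$. By (2), the width has law
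$$\theta(k)=\frac32\,\frac{(2k)!}{4^k\,k!\,(k+2)!},\qquad \Theta(\zeta):=\sum_k\theta(k)\zeta^k=1-\big(1+(1-\zeta)^{-1/2}\big)^{-2}.$$
This is a probability law of mean 1. Let $\mathbf P_p$ be the law of $p$ independent Galton–Watson trees made of such cells, with roots in generation 0. Since $(1-\Theta(\zeta))^{-1/2}=1+(1-\zeta)^{-1/2}$, a tree reaches generation $s$ with probability $(1+s)^{-2}$.

### 5.2 Counting distance levels

Let $x,y$ be independent uniform vertices of $T_n$, independent of the weights. A *level* is an integer $k$ with $1\le k<d(x,y)$. Among the faces whose vertices are all at distance at least $k$ from $x$, let $O_k$ be the dual-connected component containing the faces around $y$. Its complement is the *hull*.

The hull is dual-connected too, because the faces with a vertex at distance less than $k$ from $x$ are. The common boundary $\partial_k$ is therefore a simple cycle. Let $m_k\ge1$ be the number of inner vertices of $O_k$.

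Each edge of $\partial_k$ has both ends at distance $k$ from $x$. It lies on a triangle of the hull whose third vertex is on $\partial_{k-1}$, where $\partial_0=\{x\}$. Two consecutive such triangles either share an edge or, by simplicity, have distinct third vertices and enclose a simple triangulation of a polygon. So the region between $\partial_k$ and $\partial_{k-1}$ is a cyclic layer of cells.

Starting at an edge $e$ of $\partial_k$, we obtain a weighted forest $F_{k,e}$ with $|\partial_k|$ trees and $k$ generations. Gluing it cyclically recovers the hull. This is Krikun's decomposition [12].

**Proposition 8.** *Let the weights be $(\nu,\Lambda)$-dominated, let $\eta>0$, and let $B$ be a measurable set of weighted forests. The expected number of levels $k$ such that $m_k\ge\eta n$ and $F_{k,e}\in B$ for all $e\in\partial_k$ is at most*
$$C\Lambda\,\eta^{-5/2}\sum_{p=3}^{n+2}p^{-1/2}e^{-ap^2/n}\,\mathbf P_p(B).$$

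*Proof.* First ignore the weights. Suppose that $F_{k,e}=F$ has $p$ trees and that $m_k=m$. The hull has $n+2-m$ vertices, namely $x$, one vertex per cell, and the inner vertices of the slots. So $F$ determines $m$. The widths minus one sum to $-p$, hence
$$\mathbf P_p(F)=\gamma^{m-n-1}\beta^{-p}.$$

The data $(T_n,x,y,k,e)$ are determined by $F$, the triangulation $O_k$ rooted at $e$, its inner vertex $y$, and one of $6n$ roots. By (3), the number of such data with a given $F$ is at most
$$6n\,m\,t_{m,p}\le Cn\,\gamma^n\,m^{-3/2}p^{1/2}e^{-ap^2/n}\,\mathbf P_p(F).$$
There are $t_n(n+2)^2\asymp\gamma^nn^{-1/2}$ triples $(T_n,x,y)$, and each level is counted $p$ times. For $m\ge\eta n$, the forest $F$ thus contributes at most $C\eta^{-3/2}p^{-1/2}e^{-ap^2/n}\,\mathbf P_p(F)$.

Finally, at least $\eta n$ edges lie outside the hull. By (1), the weights carried by $F$ have density at most $\Lambda/\eta$ with respect to independent ones. Sum over $F$. ∎

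**Corollary 9.** *For integers $h\ge0$, we have $\mathbb P(\operatorname{diam}T_n\ge h+2)\le Cn^6\exp(-h/(2n)^{1/3})$.*

*Proof.* Let $\tau$ be a $\theta$-Galton–Watson tree with $|\tau|$ nodes, of which $Y_h$ are in generation $h$. Put $\sigma=\frac12(2n)^{-1/3}$, $\zeta=1-\sigma^2$, and
$$z=\frac{\zeta}{\Theta(\zeta)}=1-\frac{\sigma^3(2+\sigma)}{1+2\sigma}\ge1-\frac1{8n}.$$
Then $\mathbb E z^{|\tau|}=\zeta$ and $\Theta'(\zeta)=(1+\sigma)^{-3}$. Decomposing at the root gives $\mathbb E[Y_hz^{|\tau|}]=\zeta(z\Theta'(\zeta))^h$. Therefore
$$\mathbb P(Y_h>0,\ |\tau|\le2n)\le z^{-2n}(1+\sigma)^{-3h}\le2e^{-2\sigma h}.$$
If $d(x,y)\ge h+2$, the forest at level $h+1$ contains such a tree. Apply Proposition 8 with unit weights and $\eta=1/n$, then multiply by the number of pairs of vertices. ∎

## 6. Modification of distances

### 6.1 The time constant

A *strip* is a union of consecutive layers, either linear or cyclic. A *descent* from a top edge $e$ of a strip is a dual path that starts in the triangle below $e$, stays in the strip, and ends by crossing one of its bottom edges.

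Glue a bi-infinite sequence of independent weighted trees. Each layer is then a bi-infinite sequence of independent cells, independent of the layers above it. Let $X_r$ be the least cost of a descent through the first $r$ layers from a fixed top edge.

**Lemma 10.** *There is $c\in[1,\infty)$ such that $X_r/r\to c$ in $L^1$.*

*Proof.* We first show that $\mathbb EX_1<\infty$. Turn to the right around the bottom vertex $v_0$ of the starting triangle until a bottom edge is crossed. This passes a geometric number of cells of width 0, then crosses the edges at $v_0$ in one slot.

Given its perimeter $p$, that slot has probability $\gamma^{-i}/Z(p)$, where $i$ is its number of inner vertices. Opening an inner edge at $v_0$ and rooting at the new edge is injective. So the expected number of inner edges at $v_0$ is at most $Z(p+1)/Z(p)\le64/9$. The weights are independent of the map, and hence $\mathbb EX_1<\infty$.

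Put $c=\inf_r\mathbb EX_r/r\ge1$, and fix $r_0$. Follow a cheapest descent through $r_0$ layers, restart below its last edge, and repeat. This bounds $X_r$ by a sum of $\lceil r/r_0\rceil$ independent copies of $X_{r_0}$. The law of large numbers, with $r_0$ arbitrary, gives $\mathbb E(X_r/r-c)_+\to0$. Since $\mathbb E(X_r/r-c)\ge0$, convergence in $L^1$ follows. ∎

### 6.2 Crossing an annulus

Fix $\varepsilon\in(0,1/2)$. For large $r$, put
$$\xi_r=\max\big(1/r,\ \mathbb P(|X_r-cr|>\varepsilon r)\big),\qquad s=\lceil\varepsilon r\rceil,\qquad \ell=\lceil r^2\xi_r^{1/4}\rceil.$$
Then $\xi_r\to0$ and $s<r$.

Consider a weighted forest $(\tau_0,\dots,\tau_{p-1})$ with indices modulo $p$. Let $e_i$ be the top edge of $\tau_i$, and $u_i$ its left end. *Mark* the multiples of $\ell$ in $\{0,\dots,p-1\}$. They divide the trees into *blocks* of at most $\ell$ consecutive trees. Let $\mathcal R_j$ be the linear strip formed by the first $r$ layers of $(\tau_j,\dots,\tau_{j+p-1})$.

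The forest is *good* if both of the following hold.

- **(a)** No block contains two trees that reach generation $s$.
- **(b)** For all marked $i\ne j$, one of two things happens in $\mathcal R_j$. Either a dual path of cost at most $(c+\varepsilon)r$ from below $e_i$ reaches a triangle with an edge on the left or right boundary, or the least cost of a descent from $e_i$ lies in $[(c-\varepsilon)r,(c+\varepsilon)r]$.

**Lemma 11.** *We have $\mathbf P_p(\text{not good})\le C\varepsilon^{-4}\xi_r^{1/4}(1+p/r^2)^2$.*

*Proof.* Condition (a) fails with probability at most $(1+p/\ell)\ell^2s^{-4}$.

For (b), extend $\mathcal R_j$ by independent trees on both sides. If the pair $(i,j)$ fails, no path of cost at most $(c+\varepsilon)r$ from below $e_i$ can enter the added trees. So the least cost of a descent in the infinite strip is also outside the stated interval, which has probability at most $\xi_r$. Thus (b) fails with probability at most $(1+p/\ell)^2\xi_r$. Substitute the values of $s$ and $\ell$. ∎

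Call a level $k$ of $T_n$ *good* if $F_{k,e}$ is good for some $e$, and *bad* otherwise.

**Lemma 12.** *Let $k>r$ be a good level such that $\partial_k$ has $d$-diameter at least $(2c+10)r$. Assume (8) with $t=s$. From every edge of $\partial_k$, the least cost of a descent to $\partial_{k-r}$ is within $7C_0\varepsilon r$ of $cr$.*

*Proof.* From each vertex of $\partial_k$, the sides of cells form a path going down one layer at each step. Two such paths meet within $s$ steps if no tree between them reaches generation $s$. By (a), every vertex $u$ of $\partial_k$ is therefore joined to some marked $u_i$ by a self-avoiding path of length at most $2s$ in the first $s$ layers.

The triangles of the annulus that meet this path are dual-connected within the annulus. By (8), the least descent cost from the edge with left end $u$ differs from that from $e_i$ by at most $3C_0s\le6C_0\varepsilon r$. It remains to treat marked edges.

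Fix a marked $i$. Some vertex of $\partial_k$ is at distance at least $(c+5)r$ from $u_i$. Hence some marked $u_j$ is at distance greater than $(c+3)r$ from $u_i$. The annulus is $\mathcal R_j$ with its left and right boundaries glued along a path of length $r$ starting at $u_j$.

Since weights are at least 1, a dual path of cost at most $(c+\varepsilon)r$ from below $e_i$ only meets vertices within distance $(c+1)r+1$ of $u_i$. It cannot touch the gluing path. These dual paths are thus the same in the annulus and in $\mathcal R_j$, and the second alternative of (b) gives the result. ∎

### 6.3 Proof of Theorem 2

**Two uniform vertices.** Put $\Delta=d(x,y)$, and let $f\ni x$ and $f'\ni y$ be faces. Fix $\varepsilon\in(0,1/2)$, take $\eta,\lambda$ from Lemma 3, and set
$$h=\lceil\varepsilon n^{1/4}\rceil,\qquad r=\lfloor\kappa n^{1/4}\rfloor,\qquad\kappa=\min\Big(\frac\varepsilon2,\ \frac{\lambda}{2c+10}\Big).$$

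By Proposition 8 and Lemma 11, the expected number of bad levels with $m_k\ge\eta n$ is at most a constant, independent of $n$, times
$$\xi_r^{1/4}\sum_{p\ge1}p^{-1/2}e^{-ap^2/n}(1+p/r^2)^2=O\big(\xi_r^{1/4}n^{1/4}\big)=o(r).$$
So with probability at least $1-\varepsilon-o(1)$, there are fewer than $r$ such levels, the conclusions of Lemma 3 hold, and (8) holds with $t=s$. On this event we show that
$$|d^w(f,f')-c\Delta|\le C(\varepsilon\Delta+h),\tag{9}$$
where $C$ depends only on $\nu$.

If $\Delta\le3h$, this follows from Corollary 7. Otherwise, consider the levels $k\in[h,\Delta-h]$. The region $O_k$ contains the open ball of radius $h$ about $y$, so $m_k\ge\eta n$. Both $x$ and $y$ are at distance at least $h$ from $\partial_k$, so $\partial_k$ has diameter at least $(2c+10)r$.

Fewer than $r$ of these levels are bad. Hence some residue class modulo $r$ contains no bad level in this range. List its elements there as $k_1>\dots>k_J$, so that $\Delta-3h\le Jr\le\Delta$. Lemma 12 applies to each annulus between $\partial_{k_i}$ and $\partial_{k_i-r}$.

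Every dual path from $f'$ to $f$ contains a descent through each of these annuli, and their costs involve disjoint sets of edges. Therefore
$$d^w(f,f')\ge Jr\,(c-7C_0\varepsilon).$$

Conversely, $y$ is within distance $2h$ of a vertex of $\partial_{k_1}$. Start below an edge at that vertex, and concatenate $J$ cheapest descents. This ends at a face with a vertex within distance $h$ of $x$. Corollary 7 joins the two ends to $f'$ and $f$, which gives
$$d^w(f,f')\le Jr\,(c+7C_0\varepsilon)+6C_0h.$$

This proves (9). By (4), $\Delta/n^{1/4}$ is tight. Since $\varepsilon$ is arbitrary, $|d^w(f,f')-c\,d(x,y)|=o(n^{1/4})$ in probability.

**All pairs.** By Lemma 3 and the remark after it, a sufficiently large but fixed number of independent uniform vertices is $3\varepsilon n^{1/4}$-dense with probability at least $1-2\varepsilon$. The estimate just proved holds for all pairs among them. Corollary 7 with $t=\varepsilon n^{1/4}$ and the triangle inequality extend it to all pairs of vertices, with an additional error $C\varepsilon n^{1/4}$. All bounds depend on the weights only through $\nu$ and $\Lambda$. ∎

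## 7. From the core to the whole graph

### 7.1 Distances in a Boltzmann network

**Lemma 13.** *The pole distance $\delta(N)$ has an exponential moment. Moreover,*
$$\mathbb P\big(|N|\le M,\ \operatorname{diam}N>M^{0.34}\big)=O(M^{-2}).$$

*Proof.* At a node of type H, the 3-connected graph, given its size $j$, is distributed as the dual of $T_j$.

At each node, keep some of the networks in its decomposition: none for type L, and both for types S and P. For type H, keep those along the face dual to the root vertex of $T_j$. The pole distance at a node is at most 2 plus the sum of those of the kept networks.

The kept networks form a multitype Galton–Watson tree, with trivial networks as leaves. It is subcritical because the full tree is, and its offspring numbers have exponential moments by Lemma 6. Its total progeny therefore has an exponential moment. Since $\delta(N)$ is at most twice this progeny, the first claim follows.

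Put $t=\lceil\log^2M\rceil$. The expected number of nodes is finite, so a union bound over nodes costs only a constant. Outside an event of probability $CM^6e^{-at}$, the following hold.

- The decomposition tree has height at most $t$.
- Every node has pole distance at most $t$.
- Every 3-connected graph of size at most $M$ at a node has diameter at most $CM^{1/3}t$. This follows from Corollary 9, and from Corollary 7 with unit weights.

Assume these and $|N|\le M$. Let $\mathrm{ecc}(N_v)$ be the largest distance from the first pole in $N_v$. At a node of type H, each edge of the 3-connected graph can be followed in at most $t$ steps. For the root edge, use a path between the poles of $N_v$. Thus
$$\mathrm{ecc}(N_v)\le CM^{1/3}t^2+\max_{v'\text{ child of }v}\mathrm{ecc}(N_{v'}).$$
For the other types the same holds with $t+2$ as the first term. Hence $\operatorname{diam}N\le CM^{1/3}t^3$, which is below $M^{0.34}$ for large $M$. ∎

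### 7.2 Proof of Theorem 1

Let $\nu$ be the law of $\delta(N)$, and let $c=c_\nu$. Fix $R$ and any sequence $q=q(n)$ with $|q-\alpha n|\le Rn^{2/3}$. Let $G$ be $G^{(q)}$ conditioned on $\mathcal E_q$. By Proposition 4, it suffices to prove the convergence for $G$, with
$$\mathrm c=c\,(4\alpha/3)^{1/4}.$$

Define $\phi:V(G)\to V(T_q)$ as follows. A vertex of the core is a face of $T_q$, and is sent to one of its vertices. A non-pole vertex of $N_e$ is sent to an end of $e$. The image of $\phi$ is 1-dense.

**Distances.** Put $w_e=\delta(N_e)$. Distances in $G$ between core vertices are exactly $d^w$. By Lemmas 5 and 13, Theorem 2 applies to these weights.

Lemma 5 applied to single edges, with Lemma 13, shows that all $N_e$ have diameter at most $M^{0.34}=o(n^{1/4})$, except with probability $O(nM^{-2})=o(1)$. Consequently
$$\max_{z,z'\in V(G)}\big|d_G(z,z')-c\,d(\phi(z),\phi(z'))\big|=o(n^{1/4})\quad\text{in probability.}$$

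**Measures.** For any edge set $A$ determined by $T_q$,
$$\sum_{e\in A}|N_e|=|A|\,\mathbb E|N|+o(n)\quad\text{in probability.}\tag{10}$$
Indeed, split $A$ into two sets, each omitting at least $q$ edges. On each, Lemma 5 reduces (10) to the weak law of large numbers.

Fix $\varepsilon>0$. With probability at least $1-\varepsilon$, Lemma 3 gives a partition of $V(T_q)$, determined by $T_q$, into a bounded number of parts of diameter at most $4\varepsilon q^{1/4}$. Let $U$ be a union of parts, and let $U^+$ be the set of vertices within distance 1 of $U$.

Every face or edge meeting $U$ lies in the simple plane graph induced on $U^+$. By Euler's formula, there are at most $2|U^+|$ such faces and $3|U^+|$ such edges. By (10), simultaneously for the boundedly many choices of $U$,
$$\mu_G(\phi^{-1}U)\le\frac{2|U^+|\,(1+3\,\mathbb E|N|)}{2n}+o(1)=\mu_{T_q}(U^+)+o(1)\quad\text{in probability.}$$
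Any set of vertices is contained in such a union lying within distance $4\varepsilon q^{1/4}$ of it.

The criterion of Section 2.2 now shows that the GHP distance between
$$\big(V(G),\ n^{-1/4}d_G,\ \mu_G\big)\qquad\text{and}\qquad\big(V(T_q),\ c\,n^{-1/4}d,\ \mu_{T_q}\big)$$
tends to 0 in probability. Since $T_q$ is uniform and $q/n\to\alpha$, the convergence (4) completes the proof in both models. ∎
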